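\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{{\cal C}}
\newcommand{\E}{{\cal E}}
\newcommand{\I}{{\cal I}}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbf R}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\ci}{C^{\infty}}
\newcommand{\e}{\varepsilon}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\T}{\widetilde T}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\fin}{\ \rule{1.5mm}{2.5mm}\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Homomorphisms of\\ Lie algebras of differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Lie algebra homomorphisms $\D(M)\to\D(N)$ between the
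algebras of linear differential operators of two smooth manifolds. Nothing
is assumed about dimensions, bijectivity, continuity or filtrations.

Locally on $N$, every homomorphism is a finite sum of commuting associative
homomorphisms and negatives of anti-homomorphisms. We give a global formula
for it in terms of a submersion into a power of $M$ and a flat connection.
The bijective case is the theorem of Grabowski and Poncin.
\end{abstract}

\section{Introduction}

Pursell and Shanks \cite{PS} showed that a manifold can be recovered from
its Lie algebra of compactly supported vector fields. Grabowski and Poncin
\cite{GP} proved the same for the Lie algebra $\D(M)$ of linear differential
operators, and listed its automorphisms. Each is composed of a
diffeomorphism, a gauge transformation by a closed $1$-form, and possibly
the map $\C:D\mapsto-D^*$.

Results of this type have since been obtained for real-analytic and Stein
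manifolds \cite{GP2}, for line bundles \cite{GP3} and for vector bundles
\cite{LZ}. They all concern isomorphisms. In \cite{GP}, bijectivity is needed
from the start, to recognize functions as the locally $ad$-nilpotent
elements. We know of no classification of non-bijective homomorphisms, but
there are analogues in neighbouring fields. Hurtado \cite{Hu} proved
automatic continuity for homomorphisms of diffeomorphism groups. Chen and
Mann \cite{CM} described the orbits of actions of homeomorphism and
diffeomorphism groups by configuration spaces. Boyallian, Kac and Liberati
\cite{BKL} showed that the irreducible quasifinite highest weight modules of
finite growth, over the Lie algebra of polynomial differential operators on
the line, are indexed by pairs of partitions.

Our objective is to describe \emph{every} Lie algebra homomorphism
$\Phi:\D(M)\to\D(N)$. The answer, Theorem \ref{main}, is that on a finite
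covering of $N$
\[
\Phi(D)=\Psi\big(D_1+\dots+D_p-D^*_{p+1}-\dots-D^*_{p+q}\big).
\]
Here $D_i$ is $D$ acting on the $i$-th factor of $M^{p+q}$. The map $\Psi$ is
the associative homomorphism defined by a submersion into $M^{p+q}$ and a
flat connection, whose coefficients are vertical differential operators of
any order. All these data are unique. In particular, $\Phi=0$ if
$\dim N<\dim M$, and a non-zero $\Phi$ is an associative homomorphism, up to
$\C$, if $\dim N<2\dim M$. We do not treat the algebras of symbols and of
first-order operators, which are also studied in \cite{GP}.

The first part of the paper is algebraic. After collecting tools in Section
2, we prove in Section 3 that the restriction of $\Phi$ to functions is a sum
of characters with coefficients $\pm1$. This replaces the nilpotency argument
of \cite{GP}, and shows that functions are sent to functions.

The second part is geometric. Section 4 constructs the homomorphisms. Section
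5 proves the formula on the open set where the $p+q$ points of $M$ attached
to a point of $N$ are distinct. It then remains to see that these points
cannot branch or cancel when they collide. We derive this in Section 7 from a
non-archimedean estimate proved in Section 6.

\section{Definitions and tools}

Manifolds are smooth, Hausdorff, second countable and without boundary. The
manifolds $M$ and $N$ are connected, of dimensions $m\ge1$ and $n$. We write
$\A=\ci(M)$, and $\D(M)$ for the real algebra of differential operators of
bounded order. Lie homomorphisms are $\R$-linear, and algebra homomorphisms
are moreover unital.

Fix a positive density on $M$ and let $D^*$ be the formal adjoint of $D$.
Then $\C D=-D^*$ is an involutive Lie automorphism, and $\C f=-f$ for
$f\in\A$. We only use charts of $M$ in which the density is the Lebesgue one.
Their domains may be disconnected, so every finite set lies in a chart.

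A \emph{character} is an algebra homomorphism into a field. Distinct
characters are linearly independent, and the complex characters of $\A$ are
the evaluations $\delta_x$, $x\in M$. The \emph{rank} of a linear form $\mu$
on a commutative algebra is the rank of $(f,g)\mapsto\mu(fg)$. It is the
codimension of the kernel $\rad\mu$ of this bilinear form, which is an ideal.
A combination of $k$ distinct characters with non-zero coefficients has rank
$k$.

\begin{lem}\label{comm}
Let $x_a$ be finitely many functions whose differentials have no common zero
on the support of $D\in\D(M)$. Then $D=\sum_a[D_a,x_a]$, where the $D_a$ are
supported in the support of $D$.
\end{lem}
\pf If $x_a$ is one of the local coordinates, then $f\p^\alpha$ is a constant
multiple of $[f\p^\alpha\p_a,x_a]$. Now use a partition of unity.\fin

\begin{lem}\label{crit}
Let $O$ be a ring of formal power series in $z=(z_1,\dots,z_n)$ over a field
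of characteristic $0$. If $g\in O$ and $P\in O[\p_1,\dots,\p_n]$ satisfy
$[P,g]=1$, then $dg(0)\ne0$.
\end{lem}
\pf We use two known results.
\begin{description}
\item{(a)} Over a field of characteristic $0$, a formal power series defining
an isolated hypersurface singularity becomes a polynomial after a formal
change of variables \cite{Sa,To}.
\item{(b)} If a holomorphic germ $g$ with $g(0)=0$ has Bernstein--Sato
polynomial $s+1$, then $dg(0)\neq0$ (\cite{BM}, see also \cite{Mu}).
\end{description}
Suppose that $g(0)=0$ and $dg(0)=0$. Let $\fp$ be minimal among the primes
with $g\in\fp^2O_\fp$. Then $O_\fp/(g)$ is an isolated singularity and, by
excellence, so is its completion. By (a), the completion of $O_\fp$ can be
written $\kappa[[w]]$, with $g\in(w)^2$ a polynomial in $w$. The operator $P$
extends to $\kappa[[w]]$, and still $[P,g]=1$.

Let $\kappa_0$ be the field generated over $\Q$ by the coefficients of $g$,
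and let $R=\kappa_0[w]_{(w)}$. The restriction $P:R\to\kappa[[w]]$ is a
differential operator over $\Q$. It is therefore a finite sum
$\sum p_\alpha\p^\alpha$ with $p_\alpha\in\kappa[[w]]$, the derivatives being
taken with respect to $w$ and a transcendence basis of $\kappa_0$. The
equation $[P,g]=1$ is a finite linear system for the $p_\alpha$, with
coefficients in $R$. As $\kappa[[w]]$ is faithfully flat over $R$, it has a
solution in $R$.

We thus get $[P,g]=1$ on a smooth algebraic variety, near a complex point at
which $g$ and $dg$ vanish. But then $(P-P(1))g^{s+1}=(s+1)g^s$, which
contradicts (b).\fin

The next lemma is known in the theory of valued differential fields
\cite{ADH}. We include a proof.

\begin{lem}\label{mono}
Let $|\cdot|$ be a non-archimedean absolute value of residue characteristic
$0$ on the algebraic closure of a field $L_0$, and let $\p$ be a derivation
of $L_0$. If $|\p f|\le|f|$ on $L_0$, the same holds on the algebraic
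closure.
\end{lem}
\pf Use induction on the degree $d\ge2$ of $f$. Let $F$ be its minimal
polynomial and $r$ the distance from $f$ to the nearest other root. By the
Newton polygon, $F'$ has a root within distance $r$ of $f$. Taking this root
or $0$, we find $\beta$ of degree $<d$ such that $g=f-\beta$ satisfies
$|g|\le\min(r,|f|)$. Write $F(\beta+Y)=\sum G_lY^l$. The choice of $\beta$
gives $\max_l|G_lg^l|=|g|\,|F'(f)|$, and $|\p G_l|\le|G_l|$ by induction.
Since $F'(f)\,\p g=-\sum(\p G_l)g^l$, we get $|\p g|\le|g|$. Finally
$|\p\beta|\le|\beta|\le|f|$.\fin

\section{Algebraic description of the images of functions}

Let $B=\R[[z_1,\dots,z_n]][\p_1,\dots,\p_n]$. This is a domain, and the order
$\deg$ is additive on products. The same is true of the valuation $v$ which
gives $z^\beta\p^\alpha$ the weight $|\beta|-|\alpha|$, since its graded ring
is the Weyl algebra.

Consider a Lie homomorphism $\Phi:\D(M)\to B$ and its restriction $\mu$ to
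$\A$. The unital subalgebra $C$ generated by $\mu(\A)$ is a commutative
domain. Let $L$ be an algebraic closure of $\Frac C$, and extend $\mu$ to an
$L$-linear form on $L\otimes\A$. Throughout this section, the $x_a$ are the
components of a fixed immersion of $M$ into a Euclidean space.

\begin{prop}\label{rank}
The rank of $\mu$ is bounded by a number depending only on $M$ and $n$.
\end{prop}
\pf The argument is a zero estimate of the kind used in transcendence theory.
Suppose that $\Delta=\det(\mu(X_if_j))_{i,j\le s}\ne0$ for vector fields
$X_i$ and functions $f_j$. For a real polynomial $G$ in $s$ variables, put
$\tilde G=G(\mu(f_1),\dots,\mu(f_s))$. Then
\[
[\Phi(X_i),\tilde G]=\sum_j\mu(X_if_j)\,\widetilde{\p_jG}.
\]
By Cramer's rule, $v(\widetilde{\p_jG})\ge v(\tilde G)-c$ for a constant
$c\geq0$. If $G\ne0$ has degree at most $d$, then at most $d$ derivatives
turn it into a non-zero constant. Hence $v(\tilde G)\le cd$. Also
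$\deg\tilde G\le c'd$. The polynomials of degree at most $d$ thus embed in
the space of operators of order at most $c'd$, taken modulo those with
$v>cd$. This space has dimension $O(d^{2n})$, so $s\le2n$.

The pairing $(X,f)\mapsto\mu(Xf)$ has therefore rank at most $2n$. Choose
vector fields $X_a$ with $\sum X_a(x_a)=1$. The identity
$fg=\sum_a\big((fX_a)(gx_a)-(fx_aX_a)(g)\big)$ now bounds the rank of
$\mu$.\fin

\begin{theo}\label{char}
There are distinct characters $\chi_1,\dots,\chi_k:\A\to L$ and signs
$\e_i=\pm1$ such that $\mu=\sum\e_i\chi_i$.
\end{theo}
\pf Let $k$ be the rank of $\mu$. The algebra $R=(L\otimes\A)/\rad\mu$ is a
product of local algebras $R_\chi$, indexed by a finite set $S$ of
characters. Accordingly $\mu=\sum\mu_\chi$, with $\mu_\chi$ non-degenerate on
$R_\chi$. Suppose that $\mu_\chi\ne\pm\chi$ for some $\chi\in S$. Then
\emph{both forms $\mu_\chi\pm\chi$ are non-degenerate on $R_\chi$}. This is
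clear if $R_\chi=L$. Otherwise $\chi(f)=\mu_\chi(hf)$ for some $h$ in the
socle, and $1\pm h$ is a unit.

Choose a finitely generated subalgebra $\A_0\subset\A$ which contains the
$x_a$ and for which $L\otimes\A_0\to R$ is onto. The ring
$E=L\otimes\A_0\otimes\A_0$ acts on $L\otimes\D(M)$ by $(f\otimes g)D=fDg$.
Its $L$-points are the pairs $(\xi,\eta)$ of characters of $\A_0$. View $B$
as a left $C$-module, and extend $\Phi$ to an $L$-linear map
$L\otimes\D(M)\to L\otimes_CB$. Let $\I$ be the ideal of those $e\in E$ for
which $\Phi(eD)=0$ for all $D$.

For $f\in\A_0$, set $\mu'(f)=\mu(f)-f\otimes1+1\otimes f\in E$. The
homomorphism property reads
\[
\Phi(\mu'(f)D)=\mu(f)\Phi(D)-\Phi([f,D])=\Phi(D)\mu(f).
\]
The determinants $\det(\mu(f_ig_j))$ of size $k+1$ vanish. It follows that
the determinants $\det(\mu'(f_ig_j))$ of size $k+1$ belong to $\I$. In other
words, $\mu-\xi+\eta$ has rank at most $k$ on $L\otimes\A_0$ at every zero
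$(\xi,\eta)$ of $\I$.

Take $e_1\in L\otimes\A_0$ equal to $1$ at $\chi$ and to $0$ at the other
points of $S$, and put $e=e_1\otimes e_1$. Assume that $\xi\ne\eta$ and
$e(\xi,\eta)\ne0$. Then each of $\xi,\eta$ is either $\chi$ or outside $S$,
and at least one is outside $S$. By the first paragraph, $\mu-\xi+\eta$ has
rank greater than $k$.

Let $\mathfrak d$ be the ideal generated by the elements
$x_a\otimes1-1\otimes x_a$. We have shown that $e\mathfrak d$ vanishes at all
zeros of $\I$, so $e^l\mathfrak d^l\subset\I$ for some $l$. By Lemma
\ref{comm}, $\mathfrak d\,(L\otimes\D(M))=L\otimes\D(M)$, whence $e^l\in\I$.
Applied to functions, this gives $e_1^{2l}\in\rad\mu$, which contradicts
$\chi(e_1)=1$. So every $\mu_\chi$ equals $\pm\chi$.\fin

\begin{theo}\label{fun}
We have $\mu(\A)\subset\R[[z]]$. Moreover, there are points
$p_1,\dots,p_k\in M$, not necessarily distinct, with
$\mu(f)(0)=\sum\e_if(p_i)$ for all $f\in\A$.
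\end{theo}
\pf Extend the valuation $-\deg$ from $C$ to $L$. If $f_1,\dots,f_k\in\A$
give a basis of $R$, then
\[
\prod_i\chi_i(f)=\det(\mu(ff_if_j))\big/\det(\mu(f_if_j)).
\]
Non-zero elements of $C$ have non-negative degree. So the degree of the left
side is bounded below, uniformly for invertible $f$. Replacing $f$ by its
positive and negative powers, we see that this degree is $0$. Take $f=t+g^2$,
with $g\in\A$ and a generic real $t>0$. We obtain
$\sum_i\max(0,2\deg\chi_i(g))=0$, and so $\deg\mu(g)\le0$.

By interpolation, $\chi_i(f)=\sum_jc_{ij}\mu(ff_j)$ with fixed $c_{ij}\in L$.
All powers of $\chi_i(f)$ thus lie in one finite $\R[[z]]$-module, and
$\chi_i(f)$ is integral over $\R[[z]]$. Extend the evaluation at $0$ to a
complex character of the integral closure. Its composite with $\chi_i$ is a
complex character of $\A$, that is, some $\delta_{p_i}$.\fin

\section{Particular homomorphisms}

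\textbf{1.} Let $\phi:Y\to X$ be a submersion. By a \emph{flat operator
connection} on $\phi$ we mean a Lie homomorphism $\nabla:Vect(X)\to\D(Y)$
such that
\[
\nabla_{h\xi}=(h\circ\phi)\nabla_\xi,\qquad
[\nabla_\xi,h\circ\phi]=(\xi h)\circ\phi\qquad(h\in\ci(X)).
\]
In fibred coordinates $(x,t)$, it is given by commuting operators
\[
P_a=\nabla_{\p_a}=\p/\p x_a+A_a(x,t,\p/\p t).
\]
The $A_a$ may have any order. For example, $\p_x+\p_t^2$ defines a flat
operator connection on $\R^2\to\R$. By the Leibniz rule, the local formula
\begin{equation}\label{Psi}
\Psi_{\phi,\nabla}\Big(\sum h_\alpha\p^\alpha\Big)=\sum(h_\alpha\circ\phi)P^\alpha
\end{equation}
defines an algebra homomorphism $\D(X)\to\D(Y)$, the only one which extends
$\phi^*$ and $\nabla$. Orders remain bounded, because $Vect(X)$ is a finitely
generated module.

\begin{prop}\label{ass}
Every algebra homomorphism $\Psi:\D(X)\to\D(Y)$ is of the form
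$\Psi_{\phi,\nabla}$.
\end{prop}
\pf Invertible operators have order $0$, as their Taylor series show. Every
function is a difference of invertible ones. So $\Psi$ maps functions to
functions, and $\Psi(h)=h\circ\phi$ for a smooth map $\phi$. If $dh\ne0$ at
$\phi(y)$, take a vector field $\xi$ with $\xi h=1$ near this point. Then
$[\Psi(\xi),h\circ\phi]=1$ near $y$, and Lemma \ref{crit} gives
$d(h\circ\phi)\ne0$ at $y$. Thus $\phi$ is a submersion. Take for $\nabla$
the restriction of $\Psi$.\fin

\textbf{2.} For $p,q\ge0$, the formula
\[
D^{p,q}=\sum_{i\le p}D_i+\sum_{p<i\le p+q}(\C D)_i
\]
defines a Lie homomorphism from $\D(M)$ to $\D(M^{p+q})$. Its values are
invariant under the group $G=S_p\times S_q$ of permutations of the factors.

\medskip
\textbf{3.} Let $\pi:\widetilde N\to N$ be a principal $G$-covering, possibly
disconnected. Let $\phi:\widetilde N\to M^{p+q}$ be an equivariant
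submersion, with an equivariant flat operator connection $\nabla$. Then
$\Psi_{\phi,\nabla}(D^{p,q})$ is $G$-invariant. Hence
\begin{equation}\label{form}
\pi^*\Phi(D)=\Psi_{\phi,\nabla}(D^{p,q})
\end{equation}
defines a Lie homomorphism $\Phi:\D(M)\to\D(N)$. For $p=q=0$ it is zero.

\section{Homomorphisms away from collisions}

Let now $\Phi:\D(M)\to\D(N)$ be any Lie homomorphism. Section 3 applies to
its Taylor series at each $y\in N$. Therefore $\Phi(\A)\subset\ci(N)$, and
the forms $\mu_y(f)=\Phi(f)(y)$ have bounded rank. Let $k$ be their maximal
rank, and let $N_0$ be the non-empty open set where it is attained. If $k=0$,
then $\Phi=0$ by Lemma \ref{comm}, so we assume $k\ge1$.

The determinants $\det(\Phi(f_ig_j))$ of size $k+1$ vanish identically. By
Theorem \ref{fun}, every $\mu_y$ is thus a sum of at most $k$ terms
$\pm\delta_x$. For $y\in N_0$ we get
\[
\mu_y=\sum_{i=1}^k\e_i\delta_{\phi_i(y)},
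\]
with distinct points $\phi_i(y)$.

\begin{prop}\label{loc}
Every point of $N_0$ has a neighbourhood $W$ on which, for a suitable
numbering, the $\e_i$ are constant and the $\phi_i$ are smooth. Moreover,
there are algebra homomorphisms $\Psi_i:\D(M)\to\D(W)$, with commuting images
and $\Psi_i(f)=f\circ\phi_i$, such that
\[
\Phi|_W=\sum_{\e_i=1}\Psi_i+\sum_{\e_i=-1}\Psi_i\circ\C .
\]
\end{prop}
\pf Choose $f_1,\dots,f_k$ with $(\mu_y(f_if_j))$ invertible near the given
point. The matrix $M_g(y)=(\mu_y(f_if_j))^{-1}(\mu_y(gf_if_j))$ is smooth in
$y$, and represents multiplication by $g$ on $\A/\rad\mu_y\simeq\R^k$. If $g$
separates the $k$ points, the eigenprojections $\Pi_i(y)$ of $M_g(y)$ are
smooth. Hence so are $f(\phi_i(y))=\operatorname{tr}(\Pi_iM_f)$ and
$\e_i=\mu_y(\Pi_i1)$.

Shrink $W$ so that the closures $Z_i$ of the sets $\phi_i(W)$ are disjoint
compact subsets of coordinate balls. Suppose that $D$ vanishes near
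$\bigcup Z_i$. By Lemma \ref{comm}, $D$ is a sum of brackets with functions
vanishing on $\bigcup Z_i$, so $\Phi(D)|_W=0$. Take functions $\psi_i$ with
disjoint supports, equal to $1$ near $Z_i$. The maps
$\Phi_i(D)=\Phi(\psi_iD)|_W$ are then commuting Lie homomorphisms with sum
$\Phi|_W$. Put $\Psi_i=\Phi_i$ if $\e_i=1$, and $\Psi_i=\Phi_i\circ\C$
otherwise.

It remains to show that $\Psi=\Psi_i$ is multiplicative. It kills the
two-sided ideal of operators vanishing near $Z_i$. Modulo this ideal, every
operator is of the form $[D,x]$, for a fixed function $x$ with $dx\ne0$ on
$Z_i$. For $f\in\A$ set
\[
\alpha_f(D)=\Psi(fD)-\Psi(f)\Psi(D)=\Psi(Df)-\Psi(D)\Psi(f).
\]
Since $\Psi$ is multiplicative on functions, the identity
$[D,fg]=f[D,g]+[D,f]g$ yields
\[
\alpha_f([D,g])+\alpha_g([D,f])=0 .
\]
Taking $f=g=x$ gives $\alpha_x=0$. Taking $g=x$ then gives $\alpha_f=0$ for
all $f$. Finally, applying $\Psi$ to $[D,xD']=[D,x]D'+x[D,D']$, we obtain
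$\Psi([D,x]D')=\Psi([D,x])\Psi(D')$.\fin

Take a chart of $M$ containing the points $\phi_i(y)$, and a function $\psi$,
compactly supported in it and equal to $1$ near these points. Put
$x_{ia}=x_a\circ\phi_i$ and $P_{ia}=\Psi_i(\psi\p_a)$. Near $y$, we have
\begin{gather}
[P_{ia},P_{jb}]=0,\qquad [P_{ia},x_{jb}]=\delta_{ij}\delta_{ab},\label{weyl}\\
\Phi(D)=\sum_{\e_i=1}D(x_i,P_i)-\sum_{\e_i=-1}D^*(x_i,P_i),\label{lf}\\
P_{ia}=\tfrac12\e_i\,[\Phi(\psi\p_a^2),x_{ia}].\label{P}
\end{gather}
Here $D(x_i,P_i)$ is obtained by substitution, as in (\ref{Psi}). By
(\ref{weyl}) and Lemma \ref{crit}, no non-trivial linear combination of the
$x_{ia}$ has a critical point. So $\phi=(\phi_1,\dots,\phi_k)$ is a
submersion.

\section{A non-archimedean estimate}

We need Robinson's field of asymptotic numbers \cite{LR}. Fix positive
numbers $\delta_\nu\to0$ and a non-principal ultrafilter. For a complex
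sequence $\lambda=(\lambda_\nu)$, let $|\lambda|$ be the limit of
$|\lambda_\nu|^{1/\log(1/\delta_\nu)}$. The sequences with
$|\lambda|<\infty$, modulo those with $|\lambda|=0$, form a complete
algebraically closed non-archimedean field $\K$ with value group $\R_{>0}$.
Non-zero constants have absolute value $1$, so the residue characteristic is
$0$. The real sequences give an ordered subfield, whose elements we call
\emph{real}. In it, $0\le\lambda\le\lambda'$ implies
$|\lambda|\le|\lambda'|$.

Let $\Lambda\subset\K[[z_1,\dots,z_n]]$ be the ring of series whose
coefficients have absolute value at most $1$. These series converge on the
open unit polydisc.

\begin{theo}\label{na}
Let $x_1,\dots,x_k\in\K[[z]]$, and let $P_1,\dots,P_k\in\K[[z]][\p]$ be
commuting operators with $[P_i,x_j]=\delta_{ij}$. Given signs $\e_i$, define
$\Phi(D)$ by (\ref{lf}) for $D\in\R[x][d/dx]$. Assume that
\begin{description}
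\item{(i)} $\Phi(D)\in\Lambda[\p]$ for every $D$;
\item{(ii)} at each real point $z$ of the open unit polydisc, there are
finitely many real $\lambda_j,\xi_j$ with
$\Phi(x^l)(z)=\sum_j\lambda_j\xi_j^l$ for all $l\geq0$.
\end{description}
Then all $x_i$ belong to $\Lambda$.
\end{theo}
\pf For $0<\rho<1$, let $T=T_\rho\supset\Lambda$ be the Tate algebra of the
closed polydisc of radius $\rho$. It is a regular factorial Noetherian ring,
and its Gauss norm is multiplicative. We refer to \cite{BGR} for these facts
and for the basic properties of affinoid algebras.

\medskip\noindent
\textit{Step 0. Preparations.} The $x_i$ are distinct, and
\[
\sum_l\Phi(x^l)X^{-l-1}=\sum_i\e_i/(X-x_i)
\]
is a rational function over $\Frac T$. So the polynomials
$F^\pm(X)=\prod_{\e_i=\pm1}(X-x_i)$ have their coefficients in $\Frac T$. By
Lagrange interpolation, $x_i^l$ is a combination of
$\Phi(x^l),\dots,\Phi(x^{l+k-1})$ with coefficients independent of $l$. Hence
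$x_i$ is integral over $T$, and $|x_i|\le1$ for every extension of the Gauss
norm. As $\rho$ is arbitrary, $F^\pm\in\Lambda[X]$. By (ii), the roots of
$F^\pm$ are real at every real point where the discriminant of $F^+F^-$ does
not vanish. Such points are dense among the real points.

Composition with $\C$ exchanges the signs, so it is enough to treat the roots
of $F=F^+$. We discard the others, and now write $k$ for the degree of $F$.
Bracketing $\Phi(x^j(d/dx)^{l+1})$ with the sum of the roots of $F$, we find
that $\sum_ix_i^jP_i^l\in\Lambda[\p]$ for all $j,l$.

Let $L\subset\Frac\K[[z]]$ be the splitting field of $F$ over $\Frac T$. Let
$\T=\T_\rho\subset\K[[z]]$ be the integral closure of $T$ in $L$, and
$X_\rho$ the corresponding connected affinoid. The operators
$P_i=\frac12[\sum_jP_j^2,x_i]$ lie in $L[\p]$, and the Galois group permutes
them as it permutes the $x_i$. By interpolation again,
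\begin{equation}\label{bd}
F'(x_i)P_i^l\in\T[\p]\qquad\text{for all }l.
\end{equation}
We put $u_{ij}=x_i-x_j$.

By Lemma \ref{mono}, each extension of the Gauss norm to $L$ satisfies
$|\p_ah|\le\rho^{-1}|h|$. Thus
$|\sum h_\alpha\p^\alpha|=\max\rho^{-|\alpha|}|h_\alpha|$ is a
submultiplicative norm on $L[\p]$. Write $\|\cdot\|$ for the maximum over all
extensions. On $\T$, this is the supremum norm of $X_\rho$. Call a function
or an operator, possibly depending on $\rho$, \emph{tame} if its norm is at
most $\rho^{-C}$ with $C$ independent of $\rho$. The $x_i$, $P_i$ and $P_i^*$
are tame, where $\p_a^*=-\p_a$. So are the $1/u_{ij}$, because
$[P_i,u_{ij}]=1$. We shall use two facts.

\smallskip
(A) \emph{Suppose that, for all $\rho$ near $1$, a fixed tame series $h$ lies
in $T'=\T\cap L'$, where $L'$ is a subextension unramified at all height one
primes of $T$. Then $h\in\Lambda$.}

Indeed, the $\p_a$ preserve the localizations of $T'$ at its height one
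primes, hence $T'$ itself. Therefore
$|\p^\alpha h(0)|\le\|\p^\alpha h\|\le\rho^{-|\alpha|-C}$. Now let
$\rho\to1$.

\smallskip
(B) \emph{Let $h\in\T_\rho$ be tame and fix $\rho_0$. For $\rho$ near $1$,
the difference of any two values of $h$ on $X_{\rho_0}$ has absolute value
less than $1$.}

To see this, rescale $h$ to norm at most $1$, and let $H(X,z)$ be its
characteristic polynomial over $T_\rho$. Its degree is at most $k!$. On
$X_{\rho_0}$ we have $|H(h,0)|\le\rho_0/\rho$. So $h$ takes its values in the
discs of radius $(\rho_0/\rho)^{1/k!}$ about the roots of $H(X,0)$. These
discs are disjoint or equal, and $X_{\rho_0}$ is connected, so one disc
suffices. It remains to note that $(\rho_0/\rho)^{1/k!}\rho^{-C}<1$ for
$\rho$ near $1$.

\medskip\noindent
\textit{Step 1. The operators at a height one prime $\fp$ of $\T$.} Let $v$
be the normalized valuation at $\fp$, let $t$ generate $\fp\cap T$, and put
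$e=v(t)$. The inertia group has order $e$, and only permutes roots that are
congruent modulo $\fp$. If $\fp$ contains no $u_{ij}$, then $e=1$, and
(\ref{bd}) shows that all $P_i$ and $P_i^*$ preserve $\T_\fp$.

Suppose that $u=u_{12}\in\fp$, and put $r=v(u)$. Some derivative of $t$, say
$\p_1t$, is not in $\fp$. Then $t$ and $z'=(z_2,\dots,z_n)$ are coordinates
at the generic point of the divisor $t=0$. Complete, pass to the algebraic
closure $\kappa$ of the residue field, and use $\tau=u^{1/r}$ and $z'$ as
coordinates. This gives embeddings
\[
L\subset\kappa((\tau)),\qquad L[\p]\subset\E((\tau))[\p_u],\qquad
\E=\kappa[\p/\p z'].
\]
The ring $\E$ is a domain, and a non-zero element of $\E$ cannot kill all
monomials $z'^\alpha$. The operators commuting with $u$ are those in
$\E((\tau))$. By (\ref{bd}),
\begin{equation}\label{low}
v(P_i^lh)\ge-v(F'(x_i))\qquad(h\in T,\ l\ge0).
\end{equation}

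Let $i\ge3$, so that $P_i$ commutes with $u$. If its leading term were
$\tau^{-s}A$ with $s>0$, that of $P_i^l$ would be $\tau^{-ls}A^l$, contrary
to (\ref{low}). So $P_i\in\E[[\tau]]$. Then $[P_i,u_{ij}]=1$ forces
$u_{ij}\notin\fp$. Thus $\{1,2\}$ is the only pair colliding at $\fp$. In
particular $e\le2$. If $e=2$, the inertia group is generated by the
transposition $(12)$. This changes the sign of $u$, so $r$ is then odd.

The operator $P_1-\p_u$ commutes with $u$. The same argument shows that its
pole has order at most $r$, so that $P_1=\p_u+u^{-1}(A+O(\tau))$ with
$A\in\E$. Write $t=\lambda\tau^e+\cdots$. The coefficient of $\tau^{je-lr}$
in $P_1^l(t^jz'^\alpha)$ is
\[
\Big(\prod_{s=0}^{l-1}(A+je/r-s)\Big)(\lambda^jz'^\alpha).
\]
For fixed $j$ and large $l$, it vanishes for all $\alpha$, by (\ref{low}).
Hence $A+je/r$ is an integer. With $j=0$ and $j=1$, we see that $A$ is an
integer $c$ and that $r$ divides $e$. Consequently $r=1$.

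The same reasoning applies to $P_2$, with $-u$ in place of $u$. It gives the
same integer $c$, since $\sum P_i(1)\in T$. We have proved that \emph{$u$ is
a uniformizer, and}
\begin{equation}\label{nf}
P_1-\p_u-c/u,\quad P_2+\p_u+c/u,\quad P_3,\ \dots,\ P_k\ \in\ \E[[u]].
\end{equation}
The Jacobian $J=\p z_1/\p u$ is $u^{e-1}$ times a unit. Adjoints in the
coordinates $z$ are obtained from those in the coordinates $(u,z')$ by the
conjugation $P\mapsto J^{-1}PJ$. So (\ref{nf}) gives
\begin{equation}\label{res}
uP_1(1)\equiv c,\qquad uP_1^*(1)\equiv c+1-e\pmod{\fp\T_\fp},
\end{equation}
while $P_i(1)$ and $P_i^*(1)$ are regular at $\fp$ for $i\ge3$.

\medskip\noindent
\textit{Step 2. The integers $c$ and $e$ depend only on the colliding pair,
and not on $\fp$ or $\rho$.} By Galois symmetry, they are the same for all
primes above a given $t$. Form the symbol $\gamma=\prod t^{c/e}$, the product
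being over the irreducible factors $t\in T$ of the discriminant of $F$. Let
$P_i'=\gamma P_i\gamma^{-1}$. This means that we substitute
$\p_a-\p_a\gamma/\gamma$ for $\p_a$ in $P_i$. Since
$\|\p_a\gamma/\gamma\|\le\rho^{-1}$, the $P'_i$ are tame. The conjugation
removes the poles in (\ref{nf}) and creates no others. Hence the $P_i'$
preserve every $\T_\fp$, and so they preserve $\T$.

Let $\beta$ be either $P_1(1)$ or $P_1^*(1)$. By Step 1,
$F'(x_1)\beta\in\T$. If $u_{12}\in\fp$, then
\begin{equation}\label{cong}
F'(x_1)\beta\equiv\eta(\fp)\,u_{13}\cdots u_{1k}\pmod\fp,
\end{equation}
where $\eta(\fp)$ is the corresponding integer in (\ref{res}). For $j\ge3$,
the operator $P_j'$ commutes with $u_{1i}$ when $i\ne j$, and
$[P_j',u_{1j}]=-1$. As $u_{12}$ is a uniformizer at $\fp$, the tame function
\[
h=(-1)^k[P_3',[\dots,[P_k',F'(x_1)\beta]\dots]](1)\in\T
\]
is congruent to $\eta(\fp)$ modulo every such $\fp$.

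Let now $\fp_0\ni u_{12}$ be a height one prime of $\T_{\rho_0}$, where
$\rho_0<\rho$. Its contraction to $\T_\rho$ contains a height one prime
$\fp\ni u_{12}$, and (\ref{cong}) shows that $\eta(\fp)=\eta(\fp_0)$. So $h$
takes every value $\eta(\fp_0)$ on $X_{\rho_0}$. The difference of two
distinct integers has absolute value $1$ in $\K$. By (B), all these values
therefore coincide. This proves the claim.

We can now write $c_{ij}$ and $e_{ij}$, with $c_{ij}=0$ and $e_{ij}=1$ for
the pairs that never collide. The tame operators
\[
P_i''=P_i-\sum_{j\ne i}c_{ij}/u_{ij}
\]
are independent of $\rho$, are permuted by the Galois group, and preserve
$\T$.

\medskip\noindent
\textit{Step 3. There is no ramification.} Take $\rho$ so close to $1$ that
every pair which collides for some radius collides in $X_\rho$. Let $G_0$ be
the group generated by the transpositions $(ij)$ with $e_{ij}=2$. These are
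the non-trivial inertia elements. The fixed field $L'$ of $G_0$ is thus
unramified, and we put $T'=\T\cap L'$. If $G_0$ is trivial, (A) proves the
theorem.

Otherwise, let $I$ be an orbit of $G_0$ with $b\ge2$ elements. The group
$G_0$ contains all permutations of $I$, so $e_{ij}=2$ for all $i\neq j$ in
$I$. Consider the tame $G_0$-invariants
\[
w=\sum_{i<j\text{ in }I}u_{ij}^2,\qquad
Y=\sum_{i\in I}\frac{x_i^{b-2}}{\prod_{j\in I\setminus\{i\}}u_{ij}}\,P_i''.
\]
The sum $\sum_{i\in I}x_i^l/\prod_{j\in I\setminus\{i\}}u_{ij}$ equals $0$
for $l=b-2$ and $1$ for $l=b-1$. Hence $[Y,w]=2b$.

For $h\in T'$, the function $Yh\in L'$ has at most simple poles, and only at
ramified primes. But elements of $L'$ have even valuation there. So $Y$
preserves $T'$. Applying $Y$ to the monomials $z^\alpha$, we see that its
coefficients lie in $T'$. By (A), $w\in\Lambda$ and $Y\in\Lambda[\p]$.
Lemma \ref{crit}, applied over the residue field of $\K$, now gives
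$|\p_aw(0)|=1$ for some $a$.

On the other hand, each $u_{ij}$ with $i,j\in I$ vanishes somewhere on some
$X_{\rho_0}$. By (B), $|w(0)|<1$. At a dense set of real points, $w$ is a sum
of squares of differences of real roots of $F$. By continuity, $w\ge0$ at all
real points. Choose a real $\lambda$ with $|w(0)|<|\lambda|<1$, and evaluate
$w$ at the two points $z_a=\pm\lambda$ of the $a$-th axis. The two values are
non-negative and have absolute value $|\lambda|$, whereas their sum has
smaller absolute value. This is a contradiction.\fin

\section{Homomorphisms from \boldmath{$\D(M)$} to \boldmath{$\D(N)$}}

We return to the situation of Section 5. Let $Q\subset N$ and $Q'\subset M$
be compact subsets of charts. Let $\Omega$ be the set of those
$y\in Q\cap N_0$ for which all $\phi_i(y)$ lie in $Q'$. For $y\in\Omega$, let
$\delta(y)$ be the minimum of $1$ and of the Euclidean distances between the
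points $\phi_i(y)$. Since $\mu_y(f)$ is continuous in $y$, the sets
$\{y\in\Omega:\delta(y)\ge\delta_0\}$, $\delta_0>0$, are compact. Write
$j^l\phi$ for the family of derivatives of order at most $l$ of the $x_{ia}$,
and $d\phi^+=d\phi^t(d\phi\,d\phi^t)^{-1}$ for the right inverse of $d\phi$.

\begin{lem}\label{est}
For every $l$ there is a constant $C_l$ such that
$\|j^l\phi\|+\|d\phi^+\|\le C_l\,\delta^{-1/3}$ on $\Omega$.
\end{lem}
\pf We first show that every derivative of $x_{ia}$ is bounded by a power of
$1/\delta$. Take $\psi=1$ near $Q'$. For polynomials $f$ we have
\[
d\,\Phi(\psi f)=\sum_{j,b}\e_j(\p_bf)(x_j)\,dx_{jb}.
\]
At a given point, apply this to
$f(x)=(x_a-x_{ia})\prod_{j\ne i}|x-x_j|^2/|x_i-x_j|^2$. This expresses
$dx_{ia}$ as a combination of finitely many smooth forms
$d\,\Phi(\psi x^\beta)$, with coefficients polynomial in the $x_{jb}$ and the
$|x_i-x_j|^{-2}$. Repeated differentiation gives the claim. By (\ref{P}), the
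$P_{ia}$ have bounded order, and their coefficients satisfy similar bounds.

Suppose that the lemma fails along a sequence $y_\nu$. Then
$\delta_\nu=\delta(y_\nu)\to0$, and we may assume the signs constant. Form
the field $\K$ for this sequence. By the bounds just proved, the Taylor series
at the points $y_\nu$ define $x_{ia}\in\K[[z]]$ and $P_{ia}\in\K[[z]][\p]$.
Smooth operators on $N$ define elements of $\Lambda[\p]$.

For each fixed $a$, Theorem \ref{na} applies to the $x_{ia}$ and $P_{ia}$.
Condition (i) follows from (\ref{lf}), applied to $\psi D$. As for (ii),
Taylor's formula shows that the value of $\Phi(\psi x_a^l)$ at a real point
$z=(z_\nu)$ is the class of the sequence $\mu_{y_\nu+z_\nu}(\psi x_a^l)$.
Each $\mu_y$ is a sum of at most $k$ terms $\pm\delta_x$, which gives (ii).

Thus $x_{ia}\in\Lambda$ and, by (\ref{P}), $P_{ia}\in\Lambda[\p]$. Reduce
(\ref{weyl}) to the residue field and apply Lemma \ref{crit} to the linear
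combinations of the $x_{ia}$. It follows that a maximal minor of $d\phi(0)$
has absolute value $1$. All entries of $j^l\phi(y_\nu)$ and $d\phi^+(y_\nu)$
therefore have absolute value at most $1$ in $\K$. Since
$|(\delta_\nu^{-1/3})|>1$, this contradicts the choice of the $y_\nu$.\fin

\begin{lem}\label{sub}
Every sequence $y_\nu\in N_0$ that converges in $N$ has a subsequence along
which the signs are constant and the Taylor series of $\phi$ converge
coefficientwise.
\end{lem}
\pf The distributions $\mu_{y_\nu}$ are pointwise bounded on $\A$. By the
Banach--Steinhaus theorem, their supports lie in one compact set. We may thus
assume that the signs are constant and that the $\phi_i(y_\nu)$ converge.
Take for $Q$ and $Q'$ neighbourhoods of the limits.

For a given large $\nu$, order the points $\phi_i(y_\nu)$ by increasing first
coordinate. Let $V$ be the constant vector of $(\R^m)^k$ which gives the
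$i$-th point the velocity $(i,0,\dots,0)$. Solve $\dot y=d\phi^+V$ with
$y(0)=y_\nu$, continuing $\phi$ along the path. Then
$\phi(y(s))=\phi(y_\nu)+sV$, so $\delta(y(s))\ge\max(s,\delta(y_\nu))$ for
$s\le1$. While the path remains in $\Omega$, Lemma \ref{est} gives
\[
\|\dot y\|\le Cs^{-1/3},\qquad
\Big\|\frac d{ds}\,j^l\phi(y(s))\Big\|\le C'_l\,s^{-2/3}.
\]
Both bounds are integrable. By the first, the path exists and stays in
$\Omega$ up to a time $s_0>0$ independent of $\nu$. Its end point lies in the
compact set $\{\delta\ge s_0\}$. By the second, $j^l\phi(y_\nu)$ is bounded
for every $l$. A diagonal argument finishes the proof.\fin

\begin{prop}\label{ext}
The set $N_0$ is dense. Near every point of $N$, the $\phi_i$ can be numbered
so that they extend to a smooth submersion $\phi$ into $M^k$, with constant
signs. Relations (\ref{weyl})--(\ref{P}) then hold near that point.
\end{prop}
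\pf Let $y_0\in\overline{N_0}$, and let $\hat\phi_i$ be limit series given by
Lemma \ref{sub}. The Taylor series of $\Phi(f)$ at $y_0$ is
$\sum\e_if\circ\hat\phi_i$. By (\ref{P}), the series of the $P_{ia}$ converge
too, and (\ref{weyl}) passes to the limit. Lemma \ref{crit} shows that
$d\hat\phi(0)$ has rank $km$. In particular the $\hat\phi_i$ have distinct
$1$-jets, and the characters $f\mapsto f\circ\hat\phi_i$ are distinct. This
has two consequences.

First, some determinant $\Delta=\det(\Phi(f_if_j))$ of size $k$ has a
non-zero Taylor series at $y_0$. After a linear change of coordinates, there
is an $l$ such that $\p_a^l\Delta\ne0$ near $y_0$ for all $a$. By Rolle's
theorem, each segment near $y_0$ that is parallel to an axis contains only
finitely many zeros of $\Delta$. It thus contains only finitely many points
outside $N_0$. So $\overline{N_0}$ is open, and hence equal to $N$.

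Second, by the independence of characters, the unordered family of pairs
$(\e_i,\hat\phi_i)$ is determined by $y_0$. It does not depend on the
sequence, and so it depends continuously on $y_0\in N$. As the $1$-jets are
distinct, its members can be numbered continuously near $y_0$.

We obtain continuous fields of Taylor series. On $N_0$, they are the Taylor
series of smooth maps. On a segment parallel to an axis, the fundamental
theorem of calculus therefore relates consecutive coefficients, since only
finitely many points of the segment are outside $N_0$. It follows that the
$\phi_i$ are smooth near $y_0$, with these Taylor series. Define $P_{ia}$ by
(\ref{P}). Then (\ref{weyl}) and (\ref{lf}) hold by density.\fin

It remains to glue. The germs of the $\phi_i$ at a point of $N$ are distinct,
and $\Phi$ determines them together with their signs. The numbers $p$ and $q$
of positive and negative signs are locally constant, hence constant. The
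numberings of the germs in which the positive ones come first form a
principal $S_p\times S_q$-covering $\pi:\widetilde N\to N$. It carries a
tautological equivariant submersion $\phi$ into $M^{p+q}$.

By (\ref{weyl}), the $P_{ia}$ locally define a flat operator connection
$\nabla$ on $\phi$, and (\ref{lf}) is then (\ref{form}). The $i$-th summand
$\Phi_i$ of (\ref{lf}) satisfies
\begin{equation}\label{uniq}
\Phi_i([D,f])=\e_i\,[\pi^*\Phi(D),f\circ\phi_i]\qquad(D\in\D(M),\ f\in\A).
\end{equation}
By Lemma \ref{comm}, this determines $\Phi_i$ from $\Phi$ and $\phi$, and
shows that each of its values has bounded order on $\widetilde N$. The local
connections therefore glue to an equivariant flat operator connection.

Conversely, in any representation (\ref{form}), the germs of the $\phi_i$ are
recovered from $\Phi(f)=\sum\e_if\circ\phi_i$, and then $\nabla$ is recovered
from (\ref{uniq}). Together with Section 4, this proves our main result.

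\begin{theo}\label{main}
Let $M$ and $N$ be connected manifolds, with $\dim M\ge1$. A linear map
$\Phi:\D(M)\to\D(N)$ is a homomorphism of Lie algebras if and only if
\[
\pi^*\Phi(D)=\Psi_{\phi,\nabla}\big(D_1+\dots+D_p-D_{p+1}^*-\dots-D_{p+q}^*\big)
\]
for all $D$, where $p,q\ge0$ are integers, $\pi:\widetilde N\to N$ is a
principal $S_p\times S_q$-covering, $\phi:\widetilde N\to M^{p+q}$ is an
equivariant submersion, and $\nabla$ is an equivariant flat operator
connection on $\phi$. The homomorphism $\Phi$ determines $p$ and $q$, and it
determines $(\widetilde N,\phi,\nabla)$ up to a unique isomorphism.
\end{theo}

Necessarily $(p+q)m\le n$. Every pair $(p,q)$ satisfying this inequality
occurs, for $N=M^{p+q}\times\R^{n-(p+q)m}$.

\begin{cor}
If $n<m$, every Lie homomorphism $\Phi:\D(M)\to\D(N)$ is zero. If $n<2m$ and
$\Phi\ne0$, then $\Phi$ or $\Phi\circ\C$ is a homomorphism of associative
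algebras.
\end{cor}

The bound $2m$ is sharp, as $D\mapsto D_1+D_2$ shows. When $n=m$, a
submersion into $M$ is a local diffeomorphism, and the $A_a$ of Section 4 are
the components of a closed $1$-form $\omega$ on $N$. As in \cite{GP}, write
$e^{\overline\omega}$ for the automorphism given locally by
$D\mapsto e^{-f}De^f$, where $\omega=df$.

\begin{cor}
If $n=m$, the non-zero Lie homomorphisms $\D(M)\to\D(N)$ are the maps
\[
\Phi=e^{\overline\omega}\circ\phi^*\circ\C^a,
\]
where $\phi:N\to M$ is a local diffeomorphism, $\omega$ is a closed $1$-form
on $N$, and $a\in\{0,1\}$. These objects are unique.
\end{cor}

Such a $\Phi$ is bijective exactly when $\phi$ is a diffeomorphism, and we
recover the description of automorphisms in \cite{GP}. A local diffeomorphism
of a compact connected manifold into itself is a finite covering. Hence:

\begin{cor}
Let $M$ be compact, and either simply connected or of non-zero Euler
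characteristic. Then every non-zero endomorphism of the Lie algebra $\D(M)$
is an automorphism.
\end{cor}

\begin{thebibliography}{99}
\bibitem{ADH} M. Aschenbrenner, L. van den Dries, J. van der Hoeven,
\textit{Asymptotic Differential Algebra and Model Theory of Transseries},
Ann. of Math. Studies 195, Princeton University Press, 2017.
\bibitem{BGR} S. Bosch, U. G\"untzer, R. Remmert, \textit{Non-Archimedean
Analysis}, Springer, 1984.
\bibitem{BKL} C. Boyallian, V. G. Kac, J. I. Liberati, \textit{Finite growth
representations of infinite Lie conformal algebras}, arXiv:math/0210161.
\bibitem{BM} J. Brian\c con, Ph. Maisonobe, \textit{Caract\'erisation
g\'eom\'etrique de l'existence du polyn\^ome de Bernstein relatif}, in:
Algebraic Geometry and Singularities, Progr. Math. 134, Birkh\"auser, 1996,
215--236.
\bibitem{CM} L. Chen, K. Mann, \textit{Structure theorems for actions of
homeomorphism groups}, arXiv:1902.05117.
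\bibitem{GP} J. Grabowski, N. Poncin, \textit{Automorphisms of quantum and
classical Poisson algebras}, Compositio Math. 140 (2004), 511--527.
\bibitem{GP2} J. Grabowski, N. Poncin, \textit{Lie algebraic characterization
of manifolds}, arXiv:math/0310202.
\bibitem{GP3} J. Grabowski, N. Poncin, \textit{On quantum and classical
Poisson algebras}, arXiv:math/0510031.
\bibitem{Hu} S. Hurtado, \textit{Continuity of discrete homomorphisms of
diffeomorphism groups}, arXiv:1307.4447.
\bibitem{LZ} P. B. A. Lecomte, E. Zihindula Mushengezi, \textit{On
Pursell-Shanks type results}, arXiv:2007.14649.
\bibitem{LR} A. H. Lightstone, A. Robinson, \textit{Nonarchimedean Fields and
Asymptotic Expansions}, North-Holland, 1975.
\bibitem{Mu} M. Musta\c t\u a, \textit{On some invariants of hypersurface
singularities}, arXiv:2603.15579.
\bibitem{PS} L. E. Pursell, M. E. Shanks, \textit{The Lie algebra of a smooth
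manifold}, Proc. Amer. Math. Soc. 5 (1954), 468--472.
\bibitem{Sa} P. Samuel, \textit{Alg\'ebricit\'e de certains points singuliers
alg\'ebro\"\i des}, J. Math. Pures Appl. 35 (1956), 1--6.
\bibitem{To} J.-C. Tougeron, \textit{Id\'eaux de fonctions diff\'erentiables
I}, Ann. Inst. Fourier 18 (1968), 177--240.
\end{thebibliography}

\end{document}
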